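\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[2]{\smallskip\noindent{\sc Step #1} ({\it #2}):}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{One persistent periodic torus forces the others}
\author{Claude}
\date{Autonomous unpublished manuscript}

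\begin{abstract}
We study Lagrangian periodic tori of the real-analytic mechanical systems $\frac12|p|_g^2+\eps V(q)$ on the two-torus. The metric $g$ is arbitrary, and $V$ attains its maximum at one point, with incommensurable characteristic exponents. We prove that if a periodic torus in a \emph{single} homology class exists for infinitely many $\eps>0$, then periodic tori exist for all $\eps\in\R$ and in all classes outside two lines. If $g$ is flat, then $V$ must be separable, and the corresponding conformal deformation of $g$ consists of Liouville metrics. We assume neither a first integral nor closeness to an integrable system, and we show that the first result fails for equal exponents. We also derive a consequence for flat tori of any dimension.
\end{abstract}

\maketitle

\section{Introduction and main results}

Since Poincar\'e \cite{Po} it has been known that invariant tori filled with periodic orbits are easily destroyed by perturbations. This makes them a natural tool for rigidity problems, which ask for all the integrable members of a given class of systems. Two such problems have been especially influential.
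\begin{itemize}
\item[(i)] The \emph{Birkhoff conjecture} states that integrable convex billiards are ellipses. Local versions were proved by means of periodic curves in \cite{ADK,KS}, and a proof for tables foliated by caustics near the boundary was announced in \cite{OAI}. See \cite{FT} for a local analogue for standard-like maps.
\item[(ii)] The \emph{Liouville conjecture} states that integrable metrics on $\T^2$ have the form $(f_1(x_1)+f_2(x_2))(dx_1^2+dx_2^2)$. Its deformational version \cite{He} concerns the families $(1-\eps V)g$. By the Maupertuis principle, this is a question about the mechanical system with kinetic energy $g$ and potential $V$.
\end{itemize}

Arguments based on periodic tori usually need infinitely many rotation vectors, because each of them controls only a sparse set of Fourier coefficients. Arnaud, Massetti and Sorrentino \cite{AMS} asked what can be learnt from a single one. They considered analytic twist maps deformed by $\eps$ times a non-constant potential, and proved under suitable uniformity assumptions that a given periodic torus exists for only finitely many $\eps$. For the flows in (ii) this is false, since separable potentials keep their periodic tori for all $\eps$. The problem is then to understand the exceptions. We address it for two degrees of freedom, under one condition on the maximum of $V$:
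\begin{itemize}
\item[a)] for any analytic metric, one persistent periodic torus forces the existence of all the others, apart from two directions (Theorem \ref{thm1});
\item[b)] for a flat metric, the exceptions are separable (Theorem \ref{thm2}).
\end{itemize}

\subsection{Setting and definitions}
Let $g$ be a real-analytic Riemannian metric on $\T^d=\R^d/\Z^d$ and let $V:\T^d\to\R$ be real-analytic. We set
\[
H_\eps(q,p)=\tfrac12|p|_g^2+\eps V(q),\qquad H=H_1 .
\]
Flows are lifted to $T^*\R^d$, and for $x=(q,p)$ we write $x+k=(q+k,p)$.

\begin{defn}
Let $k\in\Z^d\setminus\{0\}$ and $T>0$. A \emph{$(k,T)$-periodic torus} of a Hamiltonian flow $\Phi^t$ is an invariant graph of a closed, Lipschitz, $\Z^d$-periodic $1$-form on which $\Phi^T(x)=x+k$. We put
\[
\cI_k=\{\eps\in\R:\ H_\eps\text{ has a $(k,1)$-periodic torus}\}.
\]
\end{defn}

By rescaling time, $T^2\in\cI_k$ if and only if $H$ has a $(k,T)$-periodic torus.

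\begin{defn}
Let $d=2$. We say that $V$ has a \emph{non-resonant maximum} if it attains its maximum at exactly one point of $\T^2$, and the eigenvalues of its Hessian there, relative to $g$, are $-\lambda_1^2,-\lambda_2^2$ with $\lambda_1,\lambda_2>0$ and $\lambda_1/\lambda_2\notin\mathbb Q$.
\end{defn}

\subsection{Main results}
\subsubsection{\bf Main results I: from one periodic torus to the others}

\begin{thm}\label{thm1}
Let $g$ be any real-analytic metric on $\T^2$, and let $V$ be real-analytic with a non-resonant maximum. Then one of the following alternatives holds.
\begin{itemize}
\item[(a)] For every primitive $k\in\Z^2$, the set $\cI_k\cap[0,\infty)$ is finite.
\item[(b)] There is a basis $e_1,e_2$ of $\Z^2$ such that $\cI_k=\R$ for every $k=m_1e_1+m_2e_2$ with $m_1m_2\neq0$.
\end{itemize}
\end{thm}

Alternative (b) is the behaviour of separable systems. It includes $\eps=0$, so it also constrains the geodesic flow of $g$. The arithmetic assumption cannot be dropped: in Appendix \ref{app} we give a system with a unique non-degenerate maximum and $\lambda_1=\lambda_2$ for which both (a) and (b) fail.

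\subsubsection{\bf Main results II: rigidity on flat tori}
A potential on a flat two-torus is \emph{separable} if $V=V_1(x_1)+V_2(x_2)$ in some orthonormal linear coordinates.

\begin{thm}\label{thm2}
Let $g$ be a flat metric on $\T^2$, and let $V$ be real-analytic with a non-resonant maximum. If $\cI_k\cap[0,\infty)$ is infinite for one primitive $k$, then $V$ is separable.
\end{thm}

\begin{cor}\label{cor}
Let $g$ and $V$ be as in Theorem \ref{thm1}, and let $J$ be the interval of those $\eps$ for which $g_\eps=(1-\eps V)g$ is a metric. Suppose that, for one primitive $k$, the geodesic flow of $g_\eps$ has a $(k,1)$-periodic torus for a set of $\eps$ with an accumulation point in $J$. Then alternative {\rm(b)} holds. If $g$ is flat, every $g_\eps$ is a Liouville metric.
\end{cor}

Now let $g$ be flat and $d\geq2$ arbitrary. Following the terminology of \cite{AMS}, we call $H$ \emph{weakly rationally integrable} if it has a $(k,T)$-periodic torus whenever $k/T$ lies in some fixed non-empty open set. If $\Pi$ is a rational plane in the space of Fourier modes, let $V_\Pi$ be the part of the Fourier series of $V$ supported in $\Pi$. It is a potential on a flat two-torus.

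\begin{thm}\label{thm3}
If $g$ is flat and $H$ is weakly rationally integrable, then so is the system with potential $V_\Pi$, for every rational plane $\Pi$. If $V_\Pi$ or $-V_\Pi$ has a non-resonant maximum, then $V_\Pi$ is separable.
\end{thm}

\begin{rmk}
(i) Massetti and Sorrentino \cite{MS} obtained separability of perturbations of flat systems from the persistence of the rational tori in all directions off the coordinate hyperplanes. Henheik \cite{He} treated flat metrics, and certain perturbations of non-flat Liouville metrics, mainly trigonometric polynomials. These are first-order arguments, which use a resonant torus for each Fourier mode to be eliminated. Theorem \ref{thm1} produces such tori from a single one.

(ii) Another line of work on flat tori assumes a first integral. See \cite{KT,Co} for trigonometric polynomial potentials, and \cite{Bi,DKT,Ko} for integrals of low degree in the momenta.

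(iii) Corsi and Kaloshin \cite{CK} construct non-separable potentials that are integrable on an open subset of \emph{one} energy level. Thus it is essential that the parameter varies.
\end{rmk}

\begin{rmk}
We do not know whether (b) forces a non-flat $g$ to be Liouville, whether Theorem \ref{thm2} holds for resonant maxima, or whether Theorem \ref{thm1} holds for $d\geq3$.
\end{rmk}

The proof of Theorem \ref{thm1} takes place at $\eps\to\infty$, that is, near the energy level $H=\max V$. There the given tori degenerate to a rectangle of homoclinic orbits. We show that the Birkhoff integrals of the equilibrium are preserved to infinite order along the sides of this rectangle, and then convert this formal information into periodic orbits. The last step adapts the quasi-analyticity argument of Ilyashenko for hyperbolic polycycles \cite{Il}. Closed minimizers near this energy level have also been studied, for generic systems, in the theory of Arnold diffusion \cite{KZ}.

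\section{Some properties of periodic tori}

In this section we continue periodic tori in the parameter (Lemma \ref{continuation}) and in phase space (Lemma \ref{extension}). We use the following standard facts on Tonelli Hamiltonians \cite{Fa,CI}.
\begin{itemize}
\item[(F1)] An invariant Lipschitz Lagrangian graph over $\R^d$ lies in an energy level, and its orbits minimize the action on every time interval. Such orbits have no conjugate points. Two of them whose projections agree at two different times coincide.
\item[(F2)] Invariant Lagrangian graphs in a compact subset of $T^*\T^d$ are equi-Lipschitz, locally uniformly in the Hamiltonian.
\item[(F3)] An orbit carrying an invariant field of Lagrangian subspaces transverse to the vertical has no conjugate points. A limit of complete orbits without conjugate points has none.
\end{itemize}

The first lemma is the version for flows of \cite[Theorem 1, part I]{AMS}.

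\begin{lemma}\label{continuation}
Consider mechanical Hamiltonians $H_\eps$ on $T^*\T^d$ whose metric and potential are analytic in $(\eps,q)$, for $\eps$ in an open interval $J$. The set of $\eps$ for which there is a $(k,T)$-periodic torus either has no accumulation point in $J$, or equals $J$. In the second case the tori depend analytically on $\eps$.
\end{lemma}

\begin{proof}
Let $\eps_n\to\eps_0\in J$ be distinct points of the set. The orbits of the tori are minimizers with fixed duration and displacement, so they have bounded momenta. By (F2), a subsequence of the tori converges to a $(k,T)$-periodic torus of $H_{\eps_0}$. Since there are no conjugate points on it, the equation saying that $\Phi^T_\eps(q,p)$ lies over $q+k$ has a unique nearby solution $p=P(\eps,q)$, which is analytic. The identities
\begin{equation}\label{identities}
\Phi_\eps^T(q,P)=(q+k,P),\qquad d(P\cdot dq)=0,\qquad d_q\big(H_\eps(q,P)\big)=0
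\end{equation}
hold for infinitely many $\eps_n$, hence for all $\eps$ near $\eps_0$. They say that the graph of $P(\eps,\cdot)$ is a periodic torus. So the set of accumulation points is open and closed in $J$.
\end{proof}

\begin{lemma}\label{extension}
Let $d=2$. Let $\Sigma$ be a surface in a regular energy level, tangent to $X_H$, on which $\Phi^T(x)=x+k$. Suppose that for some $x\in\Sigma$ the planes $D\Phi^t(T_x\Sigma)$, $0\le t\le T$, are transverse to the vertical. Then $H$ has a $(k,T)$-periodic torus.
\end{lemma}

\begin{proof}
Let $\cP$ be the set of solutions of $\Phi^T(y)=y+k$ in this energy level. It is compact modulo $\Z^2$. If the orbit of $y\in\cP$ has no conjugate points, then near $y$ the set $\cP$ is contained in an analytic graph, as in the previous proof. Call such a point $y$ \emph{good} if $\cP$ coincides with this graph near $y$. By analyticity this happens as soon as $\cP$ contains a two-dimensional piece of the graph. Hence, by (F3), the set of good points is closed and invariant.

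An invariant surface in an energy level is Lagrangian, so $x$ is good by (F3). Along a good orbit, the tangent planes of $\cP$ are Lagrangian and transverse to the vertical. This persists along nearby orbits of $\cP$, which are therefore good. Thus the good points form a compact surface covering $\T^2$. A component of its lift is an invariant Lagrangian graph over $\R^2$. By (F1) it coincides with its integer translates, since each of them contains an orbit going from $q$ to $q+k$ in time $T$.
\end{proof}

\section{Geometry of the critical energy level}\label{critical}

In Sections \ref{critical} and \ref{proof1} we take $d=2$ and assume that $V$ has a non-resonant maximum. We normalize $V\le0$ and $V^{-1}(0)=\Z^2$. Our standing assumption is that, for a primitive $k$ and a sequence $T\to\infty$, the Hamiltonian $H$ has $(k,T)$-periodic tori $\cL_T$. We pass to subsequences freely. We shall prove that:
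\begin{itemize}
\item the tori converge to a rectangle filled with heteroclinic orbits (Lemmas \ref{limit} and \ref{rectangle});
\item the sides of this rectangle are the coordinate axes of the normal form at the equilibrium (Proposition \ref{axes}).
\end{itemize}

\subsection{The limit graph}

\begin{lemma}\label{limit}
The tori $\cL_T$ converge uniformly to an invariant graph $\cL_0\subset\{H=0\}$, given by $p=du$ with $u\in C^{1,1}(\R^2)$. Every orbit on $\cL_0$ tends to an equilibrium as $t\to\pm\infty$. An orbit of $\cL_T$ spends a bounded time per period outside any given neighbourhood of the equilibria, modulo $\Z^2$.
\end{lemma}

\begin{proof}
Let $E\geq0$ be the energy of $\cL_T$. The action over one period,
\[
\oint p\,dq-ET=\int_0^T\big(\tfrac12|\dot q|^2-V\big)\,dt=\int_0^T(E-2V)\,dt,
\]
is the same for all orbits of $\cL_T$. It is bounded: the orbit over $0$ is a minimizer, and can be compared with a path that reaches $k$ in unit time and then rests. Hence $ET$, $\int|V|$ and $\int|\dot q|^2$ are bounded. This gives the last assertion and, with (F2), the convergence. Orbits on $\cL_0$ satisfy $\int_\R|\dot q|^2<\infty$, so $|\dot q|^2=-2V$ tends to zero along them.
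\end{proof}

We normalize $u(0)=0$. The local unstable and stable manifolds $W^u,W^s$ of the origin are the graphs of $\pm d\rho$, where $\rho$ is analytic and has a non-degenerate minimum $\rho(0)=0$. Fix a small circle $\Gamma=\{\rho=\rho_0\}$ and put
\[
K^\pm=\{q\in\Gamma:\ du=\pm d\rho\}.
\]
Modulo $\Z^2$, each non-constant orbit of $X=\nabla u$ leaves the origin through one point of $K^+$ and comes back through one point of $K^-$. This defines a bijection $\phi:K^+\to K^-$.

\begin{lemma}\label{rectangle}
The sets $K^\pm$ are non-degenerate arcs. The orbits $\gamma_1,\gamma_2$ through the endpoints $x_1,x_2$ of $K^+$ join $0$ to lattice points $e_1,e_2$, which form a basis of $\Z^2$. The points $x_1,x_2,\phi(x_1),\phi(x_2)$ are distinct and lie in this cyclic order.

The orbits through the interior of $K^+$ join $0$ to $e_1+e_2$. As their initial point tends to $x_1$, they converge to $\gamma_1$ followed by $\gamma_2+e_1$. The symmetric statement holds at $x_2$.
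\end{lemma}

We call $\gamma_1,\gamma_2$ the \emph{edges}. The union $\cD$ of the orbits through the interior of $K^+$ is the \emph{cell}.

\begin{proof}
\step{1}{Index count} Since $|du|=|d\rho|$, the critical set of $u|_\Gamma$ is $K^+\cup K^-$, and $u=\pm\rho_0$ on $K^\pm$. So the complementary arcs join $K^+$ to $K^-$, and there is a finite number $2N$ of them. Along each of them, run counterclockwise, the angle from $\nabla\rho$ to $X$ changes by $-\pi$. The index of $X$ at the origin is therefore $1-N$. This is the only zero of $X$ on $\T^2$, so $N=1$. Thus $K^\pm$ are arcs or points. They are not points, since $X$ has uncountably many orbits.

\step{2}{Analyticity} Let $x\in K^+$, and let $\chi$ be the holonomy of $X$ from a neighbourhood of $x$ in $\Gamma$ to a neighbourhood of $\phi(x)$. Suppose that $\chi(x')\in K^-$ for points $x'\in K^+\setminus\{x\}$ arbitrarily close to $x$. We claim that $x$ and $\phi(x)$ are interior points of their arcs.

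Indeed, by analyticity, all Hamiltonian orbits of $W^u$ near that of $x$ reach the same local stable manifold. They form a Lagrangian surface, so they all have the same action $\int p\,dq$. This equals the increment of $u$ between their endpoints. Since $|p|=|du|$, we have $du(\dot q)\le p\cdot\dot q$, and equality forces $p=du$. All these orbits thus lie on $\cL_0$, which proves the claim.

The hypothesis of the claim holds if either $x$ or $\phi(x)$ is interior. Hence $\phi$ maps interior to interior and endpoints to endpoints. On the interior, the final lattice point is locally constant, hence constant. At an endpoint, $\chi$ sends the side of $K^+$ to the side opposite to $K^-$.

\step{3}{The corners} List the parts of $\Gamma$ counterclockwise as $x_1$, $K^+$, $x_2$, an open arc $A$, $y$, $K^-$, $y'$, an open arc $A'$. The cell lies to the left of $\gamma_1$. By Step 2, there is an open arc to the left of $\gamma_1$ when it returns, so $\phi(x_1)=y$.

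Orbits of the cell close to $\gamma_1$ enter the disc around $e_1$ through $A$, near $y$. They stay for a long time in the sector bounded by the orbits through $y$ and $x_2$, and leave through $A$ near $x_2$. They then follow $\gamma_2+e_1$ on the side opposite to $K^+$, and so arrive in $K^-$. This proves the assertions on the cell.

Finally, the translates of the compact set $\overline\cD$ cover the plane, and two of them meet only if they share a vertex. By connectedness, $e_1$ and $e_2$ generate $\Z^2$.
\end{proof}

\subsection{The normal form}
Two smooth Hamiltonians with the same Taylor series at a hyperbolic equilibrium are conjugate by a smooth symplectic germ tangent to the identity \cite{St,BLW}. Together with the Birkhoff normal form, this gives a $C^\infty$ symplectic chart $(\xi,\eta)$ at the origin in which
\[
H=h(I),\qquad I_j=\xi_j\eta_j,\qquad h(I)=\lambda_1I_1+\lambda_2I_2+O(|I|^2).
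\]
The flow is $\dot\xi_j=\partial_jh\,\xi_j$, $\dot\eta_j=-\partial_jh\,\eta_j$. To first order, in orthonormal principal coordinates,
\[
\xi_j=\frac{p_j+\lambda_jq_j}{\sqrt{2\lambda_j}},\qquad \eta_j=\frac{p_j-\lambda_jq_j}{\sqrt{2\lambda_j}} .
\]
We use this chart at every lattice point. If an orbit stays in the chart for a time $t\to\infty$, then $I$ is exponentially small in $t$, so $t\,\partial_jh(I)=\lambda_jt+o(1)$.

A function is \emph{flat} at a point if its Taylor series there vanishes. Let $\sigma(q,p)=(q,-p)$. Its linear part in the chart is $(\xi,\eta)\mapsto(-\eta,-\xi)$.

\begin{lemma}\label{jets}
{\rm(i)} All jets of $I$ along $W^u$ and $W^s$ depend analytically on the point.

{\rm(ii)} There is a local diffeomorphism $F$, tangent to the identity, such that $I\circ\sigma-F(I)$ is flat on $W^u\cup W^s$. Moreover, $\sigma$ exchanges the $\xi_j$-axis and the $\eta_j$-axis.
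\end{lemma}

\begin{proof}
Let $f$ be a smooth first integral and $Q$ its Taylor polynomial of degree $N$ in analytic coordinates. Orbits of $W^u$ tend exponentially to the origin in the past, while the derivatives of $\Phi^{-t}$ of order at most $r$ grow at most like $e^{C_rt}$. So for $N\gg r$ the $r$-jet of $f$ at points of $W^u$ equals
\[
\lim_{t\to\infty}j^r(Q\circ\Phi^{-t})=j^rQ-\int_0^\infty j^r\big((X_HQ)\circ\Phi^{-t}\big)\,dt .
\]
Since $X_HQ$ vanishes to order $N$, the integral converges uniformly on the complex local unstable manifold. This proves (i), the case of $W^s$ being the same. It also shows that a first integral which is flat at the origin is flat on $W^u\cup W^s$.

By non-resonance, the Taylor series of the first integral $I\circ\sigma$ is a series in $I$, which we realize by a smooth $F$. The axes form the subset of $W^u\cup W^s$ on which $dI_1\wedge dI_2=0$. So $\sigma$ permutes them, according to its linear part.
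\end{proof}

\begin{prop}\label{axes}
After renumbering the coordinates and changing signs of the pairs $(\xi_j,\eta_j)$, the following hold.
\begin{itemize}
\item[(i)] The edge $\gamma_j$ leaves along the half-axis $\xi_j>0$ and arrives along $\eta_j>0$. The arcs $K^+$ and $K^-$ correspond to the closed positive quadrants of $W^u$ and $W^s$.
\item[(ii)] Near the end of $\gamma_1$, the restrictions of $\xi_1,\eta_2$ to $W^u(0)$ are flat along $\gamma_1$. Near its beginning, the restrictions of $\eta_1,\xi_2$ to $W^s(e_1)$ are flat along $\gamma_1$. The same holds for $\gamma_2$ with the indices exchanged.
\item[(iii)] Along $\gamma_j$, both $W^u(0)$ and $W^s(e_j)$ are transverse to the vertical.
\end{itemize}
\end{prop}

\begin{proof}
We work in the chart at $e_1$. Let $x(s)$ be an analytic curve in $W^u(0)$ transverse to $\gamma_1$, and let $y(s')$ be an analytic curve in $W^s(e_1+e_2)$ transverse to $\gamma_2+e_1$. By Lemma \ref{rectangle}, for small $s>0$ we have $y(s')=\Phi^t(x(s))$, where $s'\to0$ and $t\to\infty$ as $s\to0$. Hence
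\begin{equation}\label{corner}
|\xi_j(x)|\asymp e^{-\lambda_jt}|\xi_j(y)|,\qquad|\eta_j(y)|\asymp e^{-\lambda_jt}|\eta_j(x)|,\qquad I(x)=I(y).
\end{equation}
The vector $\xi(x(s))$ is not flat at $s=0$, for otherwise the analytic curve $x$ would lie in $W^s(e_1)$. Likewise $\eta(y(s'))$ is not flat. Therefore $|\log s|\asymp|\log|s'||\asymp t$. By \eqref{corner}, a coordinate is flat on $x$ if and only if it is flat on $y$.

Suppose that one $I_j$ is not flat on $x$. Since $h(I)=0$, neither is the other, so no coordinate is flat. Comparing orders of vanishing in $I(x)=I(y)$ gives $|s'|\asymp s^r$ with $r$ rational. Then \eqref{corner} gives $e^{-\lambda_jt}\asymp s^{r_j}$ with $r_1,r_2$ rational. This contradicts non-resonance.

So for each $j$ one of $\xi_j,\eta_j$ is flat, while neither vector $\xi$ nor $\eta$ is flat. After renumbering, $\xi_1$ and $\eta_2$ are flat on both curves. In particular $\gamma_1$ arrives along the $\eta_1$-axis and $\gamma_2$ leaves along the $\xi_2$-axis. The same argument applies at the corner $e_2$.

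By Lemma \ref{jets}, the four axes project to just two curves in the plane, which cross transversally. They meet $\Gamma$ in four points, which must be $x_1,x_2,\phi(x_1),\phi(x_2)$. Their cyclic order shows that $x_j$ is opposite to $\phi(x_j)$. This gives (i) and (ii).

For (iii), note that $\gamma_j$ lies on the boundary of an open piece of $W^u(0)$, and of an open piece of $W^s(e_j)$, contained in the Lipschitz graph $\cL_0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof1}

The proof has two parts.
\begin{itemize}
\item We show that $I$ is preserved to infinite order along the edges (Proposition \ref{formal}). If it were not, its largest variation along a suitable orbit of $\cL_T$ would occur only once per period, and could not be compensated.
\item We deduce the existence of the other periodic tori, using complex periods (Proposition \ref{actual}).
\end{itemize}
Fix a small $\delta>0$. The \emph{box} at a lattice point is the set $\{|\xi_j|,|\eta_j|\le\delta\}$. Primes will denote coordinates at the end of a passage between two boxes. Since $h(I')=h(I)$, we always have
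\begin{equation}\label{energy}
I_1'-I_1=-\big(\lambda_2/\lambda_1+o(1)\big)(I_2'-I_2)\qquad\text{as }I,I'\to0 .
\end{equation}

\subsection{Formal integrability}
Let $\Psi_j$ be the flow map, with fixed time, that takes the point $\xi_j=\delta$ of $\gamma_j$ to its point $\eta_j=\delta$. We describe $\Psi_1$, the case of $\Psi_2$ being symmetric. On the section $\xi_1=\delta$ we use the coordinates $(I_1,\xi_2,\eta_2)$. By Proposition \ref{axes}(ii), and because $\Psi_1$ is symplectic and preserves $H$, its linear part has the form
\begin{equation}\label{linear}
I_1'=I_1,\qquad\xi_2'=c_0\xi_2+O(I_1),\qquad\eta_2'=c_0^{-1}\eta_2+O(I_1).
\end{equation}
Here $c_0>0$, because the orbits of the cell go on to follow $\gamma_2$.

Thus $(I_1',\xi_2,\eta_2')$ are also coordinates on the section. The form $\eta_2\,d\xi_2+\xi_2'\,d\eta_2'-\log\eta_1'\,dI_1'$ is closed there, so it equals $dS$ for a smooth function $S(I_1',\xi_2,\eta_2')$. In particular
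\begin{equation}\label{generating}
I_2=\xi_2\,\partial_{\xi_2}S,\qquad I_2'=\eta_2'\,\partial_{\eta_2'}S .
\end{equation}
Put $\bar I=(I_1',\xi_2\eta_2')$. Up to a constant, the Taylor series of $S$ can be written uniquely as
\[
S_0(\bar I)+\sum_{\beta\in\N^2}\bar I^\beta\big(\varphi_\beta(\xi_2)+\psi_\beta(\eta_2')\big),
\]
where $\varphi_\beta,\psi_\beta$ have no constant terms. The series $S_0$ does not contribute to $I_2'-I_2$. By Proposition \ref{axes}(ii), $\varphi_0=\psi_0=0$.

Next consider the passage through the cell, from the box at $0$ to the box at $e_1+e_2$. The increment $I_2'-I_2$ is a smooth function near $\{\xi_1,\xi_2>0,\ \eta=0\}$. Write its Taylor series in the coordinates $(\xi,I)$ as $\sum_\beta G_\beta(\xi)I^\beta$. Clearly $G_0=0$.

Let $\cA\subset\N^2\setminus\{0\}$ be the set of those $\beta$ for which $G_\beta\not\equiv0$, or $(\varphi_\beta,\psi_\beta)\ne0$ for one of the two edges.

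\begin{prop}\label{formal}
The set $\cA$ is empty. In particular, $I\circ\Psi_j-I$ is flat on $\gamma_j$ for $j=1,2$.
\end{prop}

Suppose that $\cA\neq\emptyset$. For $I$ near $0$ and $\alpha\in\cA$, put
\[
M(I)=\max_{\beta\in\cA}|I^\beta|,\qquad M_\alpha(I)=\max_{\beta\in\cA\setminus\{\alpha\}}|I^\beta|,
\]
an empty maximum being $0$. These maxima involve only finitely many minimal exponents, so they are Lipschitz functions of $I$.

For a quantity $a$ depending on $T$, let $v(a)=-\lim T^{-1}\log|a|$, along a subsequence. We call $a$ \emph{small} if $v(a)>0$ and \emph{negligible} if $v(a)=\infty$. A flat function of small quantities is negligible.

\begin{lemma}\label{edge}
Let $\alpha\in\cA$, and let $a,b\in\{1,2,\dots,\infty\}$ be the orders of $\varphi_\alpha,\psi_\alpha$. There are constants $A,B\neq0$ with the following property. If $I_1,\xi_2,\eta_2$ are small and $r=|\xi_2|+|\eta_2'|$, then along $\gamma_1$, up to a negligible term,
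\begin{equation}\label{edgeformula}
I_2'-I_2=I^\alpha\Big((A+o(1))\,\xi_2^{\,a}+(B+o(1))\,(\eta_2')^b\Big)+O\big(rM_\alpha(I)\big).
\end{equation}
Terms of infinite order are omitted. If moreover $v(I_2)\le v(M(I))<\infty$, then $\xi_2'\sim c_0\xi_2$. The same holds along $\gamma_2$ with the indices exchanged.
\end{lemma}

\begin{proof}
If the Taylor series of a smooth function lies in an ideal generated by finitely many monomials, then by Borel's lemma the function is a smooth combination of these monomials plus a flat function. We omit negligible terms and put
\[
R=|\bar I^\alpha|\big(|\xi_2|^a+|\eta_2'|^b\big)+rM_\alpha(\bar I).
\]
Then \eqref{generating} gives \eqref{edgeformula} with $\bar I$ in place of $I$. Together with \eqref{energy}, it also gives
\[
I_1=\bar I_1+O(R),\qquad I_2=(c_0+o(1))\bar I_2+O(R).
\]
Hence $\bar I^\beta=(c_0^{-\beta_2}+o(1))I^\beta+O(R)$ for $\beta\ne0$. When we substitute this in $R$, the errors are multiplied by $O(r)$ and can be absorbed. So $R$ is at most a constant times the same expression formed with $I$, and \eqref{edgeformula} follows.

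If $v(I_2)\le v(M(I))<\infty$, then $R=o(I_2)$. Therefore $\xi_2'\eta_2'=I_2'\sim I_2\sim c_0\xi_2\eta_2'$.
\end{proof}

\begin{lemma}\label{cell}
For every $N$ there is $C$ with the following property. Let $\max_j\xi_j=\delta$, $\xi_*=\min_j\xi_j>0$ and $|\eta|\le\xi_*^C$. Then the orbit passes through the cell in time $O(|\log\xi_*|)$ and arrives with $\eta_1',\eta_2'\ge\xi_*^C$. For each fixed $\alpha\in\cA$, increasing $C$ if necessary, we have $|G_\alpha(\xi)|\le\xi_*^{-C}$ and
\[
I_2'-I_2=G_\alpha(\xi)I^\alpha+O\Big(\xi_*^{-C}\big(M_\alpha(I)+|I|^N\big)\Big).
\]
\end{lemma}

\begin{proof}
First let $\eta=0$. If $\xi_*$ is bounded below, the assertions on the time and on $\eta'$ follow from compactness and Proposition \ref{axes}(i). If $\xi_2\to0$, then by \eqref{linear} and Proposition \ref{axes}(ii) the orbit spends the time $\lambda_2^{-1}|\log\xi_2|+O(1)$ in the box at $e_1$. It then follows $\gamma_2$ and arrives with $\eta_1'\asymp\xi_2^{\lambda_1/\lambda_2}$. The case $\xi_1\to0$ is symmetric.

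Over such a time, the derivatives of the flow of any fixed order are bounded by a power of $1/\xi_*$. It remains to apply Taylor's formula in $\eta_j=I_j/\xi_j$.
\end{proof}

Call $\alpha\in\cA$ \emph{extremal} if it is the unique minimizer on $\cA$ of a linear form $\langle w,\cdot\rangle$ with $w_1,w_2>0$. There are finitely many extremal exponents.

\begin{lemma}\label{nonconstant}
If $\alpha$ is extremal, then $G_\alpha$ defines a non-constant analytic function on $\cD$, which is constant along orbits.
\end{lemma}

\begin{proof}
Since $G_\beta\equiv0$ for all $\beta\le\alpha$ with $\beta\neq\alpha$, the coefficient $G_\alpha$ does not depend on how $I$ is completed to a coordinate system. It is therefore invariant under the flow. Using the coordinates $(q,I)$, we see from Lemma \ref{jets}(i) that it is analytic.

Choose $w$ as in the definition and put $\mu=\langle w,\alpha\rangle$. For a small $\theta>0$, consider the orbits starting with
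\[
I_j=e^{-w_jT},\qquad\xi_1=\delta,\qquad\xi_2=e^{-\theta\lambda_2T}.
\]
They follow $\gamma_1$, spend the time $\theta T+O(1)$ in the box at $e_1$, and follow $\gamma_2$. In the first passage, $v(\xi_2)=\theta\lambda_2$ and $v(\eta_2')\ge\min_jw_j-O(\theta)$. In the second, $v(\eta_1')=\theta\lambda_1$ and $v(\xi_1)\geq\min_jw_j-O(\theta)$.

Apply \eqref{edgeformula} to both passages. The change of $I$ in the first one alters the second increment only by $o(1)$ times the first. So the total increment of $I_2$ is
\[
I^\alpha\Big((A+o(1))\,\xi_2^{\,a}+(B+o(1))\,(\eta_1')^b\Big)+O(e^{-\mu_1T}).
\]
Here $a$ is the order of $\varphi_\alpha$ for $\gamma_1$, $b$ is the order of $\psi_\alpha$ for $\gamma_2$, and $\mu_1>\mu$ does not depend on $\theta$. By Lemma \ref{cell}, after decreasing $\mu_1$, the same increment equals $G_\alpha I^\alpha+O(e^{-\mu_1T})$ for all small $\theta$.

Suppose that $G_\alpha$ is constant. Comparing the two expressions shows first that $G_\alpha=0$. If $a$ or $b$ is finite, the two terms in parentheses cannot cancel, because $a\lambda_2\ne b\lambda_1$. The increment then has valuation $\mu+\theta\min(a\lambda_2,b\lambda_1)$, which is less than $\mu_1$ for small $\theta$. This is impossible, so $a=b=\infty$. The corner $e_2$ shows in the same way that the other two series with index $\alpha$ vanish. Hence $\alpha\notin\cA$, a contradiction.
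\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{formal}]
Assume $\cA\ne\emptyset$. By Lemma \ref{nonconstant} we can choose $q_*\in\cD$ such that
\begin{equation}\label{generic}
G_\alpha(q_*)\notin\{0,\,-1,\,\lambda_1/\lambda_2\}\qquad\text{for every extremal }\alpha .
\end{equation}
We study the periodic orbit of $\cL_T$ over $q_*$.

\step{1}{Decomposition of the orbit} By Lemma \ref{limit}, the orbit makes a bounded number of visits to boxes per period, and spends a bounded time outside them. So some visit is \emph{long}, meaning that its duration is comparable with $T$. At the exit from a long visit, $\eta$ is small. Since $\cL_T\to\cL_0$, the vector $\xi$ converges to a point of the closed positive quadrant. There are two cases.

If one $\xi_j$ is small, the orbit makes an \emph{edge passage}, described by Lemma \ref{edge}.

Otherwise $v(\xi_1)=v(\xi_2)=0$, and we claim that both coordinates are positive. Suppose that $\xi_2<0$, so that $\xi_2\to0$. Then $\eta=O(|\xi_2|^N)$ for all $N$. After $\gamma_1$ we have $\xi_2'\sim c_0\xi_2$ and $\xi_1'=O(|\xi_2|^N)$ for all $N$. The orbit then leaves the next box near the negative $\xi_2$-axis, which is not in $\cL_0$. This proves the claim. The orbit therefore makes a \emph{cell passage}, described by Lemma \ref{cell}. It lasts a time $o(T)$ and ends with $v(\eta_j')=0$.

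In both cases $\xi'$ is small, so the next visit is long. The whole orbit thus consists of long visits separated by passages of these two kinds. One cell passage, which we call \emph{marked}, converges to the heteroclinic orbit through $q_*$. A \emph{stretch} is the part of the orbit between two consecutive cell passages.

\step{2}{The exponent $\mu$} By the two lemmas, every passage satisfies $v(I'-I)\geq v(M(I))$. Since $M$ is Lipschitz, $v(M(I'))\ge v(M(I))$. By periodicity, $v(M(I))$ has the same value $\mu$ on all long visits.

Suppose that $\mu=\infty$. Then all increments are negligible, and one of the $I_j$, say $I_2$, is negligible throughout. After the marked passage, $\xi_2$ is negligible. If $I_1$ is negligible too, so is $\xi_1$, and the next visit lasts longer than $T$, which is absurd. If $I_1$ is not negligible, then $\cA$ contains no exponent $(a,0)$. For $\gamma_1$, the Taylor series of $\xi_2'=\partial_{\eta_2'}S$ is then divisible by $\xi_2$. So $\xi_2$ stays negligible during a whole period, and the marked passage cannot recur. Hence $\mu<\infty$.

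By Lemma \ref{edge}, edge passages satisfy the strict inequality $v(I'-I)>\mu$. Call a stretch \emph{regular} if $v(I_1),v(I_2)\le\mu$ on one of its visits. In that case these two valuations are constant along the stretch.

\step{3}{Timing of a regular stretch} Consider a regular stretch together with the cell passage preceding it. Let $n_1e_1+n_2e_2$ be its homology class, so that $n_1,n_2\geq1$, and let $(\theta+o(1))T$ be its duration.

We follow $v(\xi_j)$. It vanishes at the start of each cell passage. It jumps from $0$ to $v(I_j)$ in the cell passage, and in each passage along $\gamma_j$. It does not change in passages along the other edge, by Lemma \ref{edge}. During visits it decreases at the rate $\lambda_j/T$. Therefore $\lambda_j\theta=n_jv(I_j)$, and
\begin{equation}\label{slope}
\frac{v(I_1)}{v(I_2)}=\frac{\lambda_1n_2}{\lambda_2n_1}\notin\mathbb Q .
\end{equation}

\step{4}{All stretches are regular} Suppose that the stretch preceding the marked passage is not regular, say $v(I_2)>\mu$. Then $M(I)$ is realized by the extremal exponent $\alpha=(a,0)$ with $a$ minimal, and $v(M_\alpha(I))>\mu$. Lemma \ref{cell}, \eqref{energy} and \eqref{generic} give $I_2'\sim G_\alpha(q_*)I_1^a$ and $|I_1'|\asymp|I_1|$. So the following stretch is regular. The case $v(I_1)>\mu$ is similar. In any case, a regular stretch exists.

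We claim that the stretch following a regular one has the same valuations. A valuation $v(I_j)<\mu$ is unchanged by the cell passage. By \eqref{slope}, at most one of the two equals $\mu$, say $v(I_2)=\mu$. If $v(I_2')>\mu$, then $M(I')$ is a power of $|I_1'|$. Hence $\mu$ is an integer multiple of $v(I_1)$, contradicting \eqref{slope}. This proves the claim.

\step{5}{Conclusion} By \eqref{slope}, the homology classes of all the stretches are positively proportional. Their sum is the primitive vector $k$, so there is only one stretch. The marked passage is thus the only cell passage in a period.

By \eqref{slope} again, a single exponent $\alpha$ satisfies $v(I^\alpha)=\mu$, and it is extremal. By \eqref{generic}, the marked passage changes $I_2$ by a quantity of valuation exactly $\mu$. All other passages change it by quantities of larger valuation. So $I_2$ does not return to its initial value, a contradiction.
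\end{proof}

\subsection{From formal integrability to periodic tori}

\begin{prop}\label{actual}
Let $k'=m_1e_1+m_2e_2$ with $m_1m_2\ne0$. Then $H$ has a $(k',T)$-periodic torus for all sufficiently large $T$.
\end{prop}

\begin{proof}
\step{1}{The four edges} The reversed edge $\sigma\gamma_j$ has class $-e_j$. It leaves along $\xi_j<0$ and arrives along $\eta_j<0$. Its transition map is $\sigma\Psi_j^{-1}\sigma$. By Proposition \ref{formal} and Lemma \ref{jets}(ii), this map also preserves $I$ up to flat terms. Proposition \ref{axes}(iii) holds for the reversed edges by symmetry.

Each of the four transition maps is symplectic, so it commutes formally with $X_{I_1}$ and $X_{I_2}$. For the edges of class $\pm e_1$, it therefore has the same Taylor series as a map
\begin{equation}\label{transition}
\eta_1'=\frac{1}{A_1(I)\,\xi_1},\quad\xi_1'=A_1(I)\,I_1\xi_1,\quad\xi_2'=A_2(I)\,\xi_2,\quad\eta_2'=\frac{\eta_2}{A_2(I)},
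\end{equation}
with smooth non-vanishing $A_1,A_2$. The edges of class $\pm e_2$ are symmetric.

We have $A_1>0$, since $\xi_1$ and $\eta_1'$ have the same sign. Also $A_2>0$. Indeed, the projection of $W^u$ to the plane is a local diffeomorphism along the edge, and the edge leaves and arrives with the same direction of motion. Changing signs of the pairs $(\xi_j,\eta_j)$, we may now assume $m_1,m_2>0$.

\step{2}{The model} Put $\tau_j=\log\xi_j$. Consider the model system obtained by combining the flow of $h$ with the maps \eqref{transition}. It preserves $I$. After a time $T$ that includes $m_j$ passages along $\gamma_j$, it acts by
\begin{equation}\label{model}
\tau_j\longmapsto\tau_j+T\,\partial_jh(I)+m_j\log I_j+a_j(I),
\end{equation}
where the $a_j$ are smooth. Fix $b_j\in(0,\lambda_j/m_j)$ such that $b_1/\lambda_1-b_2/\lambda_2$ is irrational. Parametrize the initial conditions by
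\begin{equation}\label{param}
\tau_j=-b_jT+s_j,\qquad\log I_j=-\frac{\lambda_jT+a_j(0)}{m_j}+z_j,\qquad|s_j|,|z_j|<1 .
\end{equation}
The passages along $\gamma_j$ occur at the times $(b_j/\lambda_j+l/m_j)T+O(1)$, for $0\le l<m_j$. These $m_1+m_2$ fractions of $T$ are distinct. So at each passage the two transverse coordinates are exponentially small, and at any fixed fraction between two passages all four coordinates are.

\step{3}{Complex periods} Now let $s,z$ be complex, and let $T$ belong to
\[
\Omega=\{\re T>R,\ |\im T|<(\re T)^2\},\qquad R\text{ large}.
\]
Extend the chart and the functions $h,A_1,A_2$ almost analytically \cite{MeSj}, that is, with $\bar\partial$ flat on the real points.

We run the model along a path from $0$ to $T$ made of horizontal and vertical segments. The vertical segments lie at $\re t=0$, at $\re t=\re T$, and at fixed fractions of $\re T$ between the passages. Their lengths are $O(|T|)$. Each of them, except the last, is chosen to make $\im\tau_j=0$ for the index $j$ of the next passage. The path depends continuously on the data.

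Since $|T||I|$ is exponentially small in $\re T$, the moduli of the coordinates behave as in Step 2. On vertical segments, all coordinates are $O(e^{-c\re T})$ for some $c>0$. On horizontal segments, all their imaginary parts are $O(e^{-c\re T})$. The model orbit therefore solves the complexified Hamilton equations, including the passages, up to errors $O(e^{-N\re T})$ for every $N$.

Horizontal segments amplify errors by at most $e^{C\re T}$. Vertical segments amplify them by a bounded factor: the linearized flow at the equilibrium is bounded in imaginary time, and the nonlinear terms are exponentially small. Thus the true solution exists along the path and agrees with the model up to $O(e^{-N\re T})$, for every $N$.

In the region \eqref{param}, all coordinates have modulus between $e^{-C\re T}$ and $e^{-c\re T}$. So replacing the chart by a Taylor polynomial of large degree changes $(s,z)$ by $O(e^{-\re T})$. For real arguments, the same bound holds for two derivatives. In these new holomorphic coordinates, on a slightly smaller polydisc, the continuation of $\Phi^T-k'$ along our paths is a map
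\[
P_T(s,z)=(s_1+m_1z_1,\ s_2+m_2z_2,\ z)+O(e^{-c\re T}),
\]
which is holomorphic in $(T,s,z)$.

\step{4}{Quasi-analyticity} By Cauchy's estimates and the contraction principle, for $|s_j|<1/2$ there is a unique $z=z(T,s)$ with $|z_j|<1/4$ such that $P_T$ preserves $s$. It is holomorphic. Write
\[
P_T\big(s,z(T,s)\big)=\big(s,\ z(T,s)+Z(T,s)\big).
\]
Then $Z$ is holomorphic and bounded.

For real $T$, the implicit function theorem gives a real value $I^*(T)$ for which \eqref{model} is the identity. In the new coordinates the surface $\{I=I^*(T)\}$ is a graph $z=z^*(T,s)$, and $P_T$ moves its points by a negligible amount. Hence $z-z^*$ and $Z$ are negligible for real $T$ and $s$.

For large $C$, the map $\zeta\mapsto\zeta+C\sqrt{\zeta+1}$ sends the right half-plane into $\Omega$. By the Phragm\'en--Lindel\"of principle, a bounded holomorphic function on this half-plane that decays faster than every exponential on the real axis vanishes identically. Thus $Z\equiv0$.

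For large real $T$, the real graph $\Sigma_T=\{z=z(T,s)\}$ is therefore the set of all nearby solutions of $\Phi^T(x)=x+k'$. In particular it is tangent to $X_H$. The action $W(T,s)$ of these closed orbits satisfies $\partial_sW=0$ and $\partial_TW=-H$. So $H$ is constant on $\Sigma_T$, and it is positive there.

\step{5}{Transversality} By interpolation, $\partial_s(z-z^*)$ is negligible too. The model preserves the fields $X_{I_j}$, and errors grow at most exponentially. So along an orbit of $\Sigma_T$, inside the boxes, the transported tangent plane is negligibly close to the plane spanned by
\[
\xi_j\partial_{\xi_j}-\eta_j\partial_{\eta_j},\qquad j=1,2 .
\]
Here $\xi_j\eta_j>0$, while the vertical is close to $\{d\xi=d\eta\}$. The two planes are therefore uniformly transverse.

At a passage along $\gamma_1$, the ratio $\xi_2/\eta_2$ tends to $\infty$ or to $0$, by the choice of $b$. By \eqref{transition}, the tangent plane then converges along the passage to that of $W^u(0)$ or of $W^s(e_1)$. These are transverse to the vertical by Proposition \ref{axes}(iii). The same holds for $\gamma_2$. Lemma \ref{extension} now gives the torus.
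\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Suppose that $\cI_k\cap[0,\infty)$ is infinite for a primitive $k$. By Lemma \ref{continuation} it is unbounded, so the standing assumption of Section \ref{critical} holds. By Proposition \ref{actual}, $\cI_{k'}$ contains a half-line whenever $m_1m_2\ne0$. By Lemma \ref{continuation}, it equals $\R$.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

Let $g$ be flat. We use orthonormal linear coordinates and write Fourier series as $\sum_\nu\hat f(\nu)e^{i\nu\cdot q}$. We look for a series $U=\sum_{n\geq1}\eps^nu_n(q,c)$, with zero mean in $q$, such that $\frac12|c+\nabla U|^2+\eps V$ does not depend on $q$. This means that
\begin{equation}\label{lindstedt}
i(\nu\cdot c)\,\hat u_n(\nu,c)+\hat R_n(\nu,c)=0\qquad(\nu\neq0),
\end{equation}
where $R_1=V$ and $R_n=\frac12\sum_{j=1}^{n-1}\nabla u_j\cdot\nabla u_{n-j}$ for $n\geq2$. Part (i) of the next lemma is Poincar\'e's classical obstruction.

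\begin{lemma}\label{poincare}
{\rm(i)} Suppose that $\cI_k=\R$, and that $u_1,\dots,u_{n-1}$ exist and are smooth for $c$ near $\omega=k/T$. Then $\hat R_n(\nu,\omega)=0$ for all $\nu\ne0$ orthogonal to $k$.

{\rm(ii)} If all the $u_n$ exist and are smooth for $c$ near $k/T$, then $\cI_k=\R$.
\end{lemma}

\begin{proof}
The generating function $c\cdot q+\sum_{j<n}\eps^ju_j$ defines symplectic coordinates $(\theta,c)$ in which
\[
H_\eps=h_n(c,\eps)+\eps^nR_n(\theta,c)+O(\eps^{n+1}).
\]
In case (i), the $(k,T)$-periodic tori tend to $\{c=\omega\}$ as $\eps\to0$. The increment of $c$ over a period vanishes. At order $\eps^n$ this gives $\int_0^T\partial_\theta R_n(\theta+t\omega,\omega)\,dt=0$ for all $\theta$, which is the claim.

In case (ii), choose $c(\eps)$ with $\partial_ch_n=\omega$. The graph $\{c=c(\eps)\}$ satisfies \eqref{identities} up to $O(\eps^n)$. So does the analytic function $P$ of Lemma \ref{continuation}, by the implicit function theorem. As $n$ is arbitrary, $P$ satisfies \eqref{identities} exactly for small $\eps$, and Lemma \ref{continuation} applies.
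\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Alternative (b) of Theorem \ref{thm1} holds. By Lemma \ref{poincare}(i) with $n=1$, the Fourier spectrum of $V$ lies on the two lines $e_1^\perp$ and $e_2^\perp$. Since the maximum is isolated, each line carries a mode $\nu_j\ne0$ with $\hat V(\nu_j)\ne0$.

Take a lattice vector $k'\neq0$ orthogonal to $\nu_1+\nu_2$. It is parallel to neither $e_1$ nor $e_2$. So $\cI_{k'}=\R$, and $u_1$ is smooth for $c$ near $k'$. Lemma \ref{poincare}(i) with $n=2$ gives
\[
0=\hat R_2(\nu_1+\nu_2,k')=\frac{\nu_1\cdot\nu_2}{(\nu_1\cdot k')(\nu_2\cdot k')}\,\hat V(\nu_1)\hat V(\nu_2).
\]
The two lines are therefore orthogonal, and $V$ is separable.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
By Lemma \ref{continuation}, the tori exist for all $\eps\in J$ and depend analytically on $\eps$. Put $E=1/\eps$. By the Maupertuis principle, each level $\{H=E\}$ with $E$ large contains a Lagrangian graph filled with closed orbits of class $k$.

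The quantity $\ell(E)=\oint p\,dq$ is the same for all these orbits. The period of each of them is $\ell'(E)$, so the graph is a $(k,\ell'(E))$-periodic torus. This period tends to $0$ as $E\to\infty$. Hence $\cI_k\cap[0,\infty)$ is infinite, and Theorems \ref{thm1} and \ref{thm2} apply.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
By Lemma \ref{continuation}, there is an open convex cone $\cC$ such that $\cI_k=\R$ for all lattice vectors $k\in\cC$. Let $\mathcal F$ be the space of Fourier series whose coefficients $\hat f(\nu,c)$ are holomorphic in the tube $\cC+i\R^d$ and decay faster than every power of $|\nu|$, uniformly for $\re c$ in compact sets. It is an algebra, stable under $\nabla$.

\step{1}{All $u_n$ belong to $\mathcal F$} Assume this for the indices less than $n$, so that $R_n\in\mathcal F$. Rational directions are dense in $\cC\cap\nu^\perp$. By Lemma \ref{poincare}(i), $\hat R_n(\nu,\cdot)$ vanishes on this set. It then vanishes on the intersection of the tube with $\{\nu\cdot c=0\}$, which is convex, and is empty if $\cC\cap\nu^\perp$ is. So \eqref{lindstedt} has a holomorphic solution. The maximum principle on discs of fixed radius in the direction $\nu$ gives the required bounds.

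\step{2}{Averaging} Choose $\kappa\perp\Pi$ such that $\nu\cdot\kappa\ne0$ for every Fourier mode $\nu\notin\Pi$. By Montel's theorem, along a sequence $t\to\infty$, the coefficients of all the functions $u_n(q,c+it\kappa)$ converge locally uniformly in $c$. The limits define elements of $\mathcal F$.

By \eqref{lindstedt}, the limit coefficients with $\nu\notin\Pi$ vanish. For $\nu\in\Pi$ the divisor does not depend on $t$. So the limits solve \eqref{lindstedt} for $V_\Pi$. They are real for real $c$, since the solution is unique for non-resonant $c$.

Restrict $c$ to an affine plane parallel to $\Pi$ that meets $\cC$. By Lemma \ref{poincare}(ii), the system with potential $V_\Pi$ has $\cI_k=\R$ for all lattice vectors $k$ in an open cone. It is therefore weakly rationally integrable, and Theorem \ref{thm2} applies to $\pm V_\Pi$.
\end{proof}

\appendix
\section{A resonant counterexample}\label{app}

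Let $h_\eps(x,y)=\frac12y^2+\eps\cos2\pi x$. For a small $\delta>0$, put
\[
f(q)=\delta\sum_{j=2}^3\big(\cos2\pi(q_1+jq_2)-\cos2\pi(jq_1+q_2)\big),
\]
\[
H_\eps=(1+f)\,h_\eps(q_1,p_1)+(1-f)\,h_\eps(q_2,p_2).
\]
This family has the form $\frac12|p|_g^2+\eps V$. The potential has a unique maximum, at the origin. Since $f(0)=0$, its exponents are $\lambda_1=\lambda_2=2\pi$.

For any $\eps$, choose $E>|\eps|$ such that the rotations of the pendulum $h_\eps$ with energy $E$ have period $1$. The Lagrangian graph
\[
\{h_\eps(q_1,p_1)=h_\eps(q_2,p_2)=E,\ p_1,p_2>0\}
\]
lies in $\{H_\eps=2E\}$, so it is invariant. Let $\theta_j$ be the angle variable of the pendulum, an odd function of $q_j$. On this graph, $\dot\theta_1=1+f$ and $\dot\theta_2=1-f$.

Put $s=(\theta_1+\theta_2)/2$ and $r=(\theta_1-\theta_2)/2$, so that $\dot s=1$ and $dr/ds=f$. Since $f(-q_2,-q_1)=-f(q_1,q_2)$, the function $f$ is odd in $s$. It is also $1$-periodic in $s$. Every solution $r(s)$ is therefore even and $1$-periodic. Hence $\cI_{(1,1)}=\R$, and alternative (a) fails.

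For $\eps=0$, the minimal action from $q$ to $q+k$ in unit time is
\[
\tfrac12|k|^2-\tfrac12(k_1^2-k_2^2)\int_0^1f(q+tk)\,dt+O(\delta^2).
\]
For small $\delta$, this is not constant in $q$ when $k$ is one of the four pairwise non-parallel vectors $(j,-1)$, $(1,-j)$, $j=2,3$. So $0\notin\cI_k$ for these $k$, and alternative (b) fails as well.

\end{document}
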